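\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\tsum}{\prob{3sum}}
\newcommand{\tsump}{\prob{3sum'}}
\newcommand{\ed}{\prob{EqDist}}
\newcommand{\scp}{\prob{SegContPnt}}
\newcommand{\pct}{\prob{PolyCont}}
\newcommand{\cpcr}{\prob{ConvPolyContRot}}
\newcommand{\cpctr}{\prob{ConvPolyContRigidMot}}
\newcommand{\osshdt}{\prob{1SideSegHausDist}}
\newcommand{\shdt}{\prob{SegHausDist}}
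\newcommand{\red}[3]{#1 \lll_{#2} #3}

\title{A Simpler Proof of \textsc{3sum}-Hardness for Polygon Containment\\
and for Hausdorff Distance under Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barequet and Har-Peled proved that four planar problems are \tsum-hard:
containment of simple polygons under translation, containment of convex
polygons under rotation, the same under rigid motion, and minimizing the
Hausdorff distance between two segment sets under translation. We give a
short, self-contained proof of all four results, with the same time bounds.
Prefix sums encode \tsum\ on the line. Centrally symmetric polygons make rigid
motion equivalent to rotation. For the Hausdorff distance it suffices to replace
each point by a vertical segment.
\end{abstract}

\section{Introduction}

We give a simpler proof of the theorem of Barequet and Har-Peled~\cite{BH01}
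that the following problems are \tsum-hard: deciding whether one simple polygon
fits in another under translation, deciding whether one convex polygon fits in
another under rotation or under rigid motion, and computing the minimum
Hausdorff distance under translation between two planar segment sets.

The notion of \tsum-hardness is due to Gajentaan and Overmars~\cite{GO95}. It
served as evidence that a problem needs quadratic time until Alman and
Vassilevska Williams~\cite{AV26} gave a truly subquadratic algorithm for \tsum;
see Fischer~\cite{Fis26} for the consequences in geometry. The theorem asserts
that certain reductions exist, so it is unaffected.

Later work treats related problems with more elaborate constructions.
K\"unnemann and Nusser~\cite{KN22} prove lower bounds for placing non-convex
polygons, mostly with scaling allowed. Abrahamsen \emph{et al.}~\cite{ABB26}
obtain another reduction to containment under translation from their
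construction for maximum overlap. Bringmann and Nusser~\cite{BN21} treat the
Hausdorff distance between point sets. For the two convex problems we know of no
proof other than the original one.

We keep the plan of~\cite{BH01}, which first reduces \tsum\ to translating points
into intervals on a line. The two long padding intervals, the combs, and the
idea of wrapping the line around a circle also come from that paper. Three
arguments are replaced.
\begin{itemize}
\item On the line, \cite{BH01} encodes each number by its own pair of points and
spaces the pairs far apart. We use the numbers as the consecutive steps of one
walk. The solution is then the step that crosses the origin.

\item For rigid motions, \cite{BH01} uses two thin wedges. It must rule out
placements that are turned around, locate the long sides of the inner wedge, and
move a placement continuously until it becomes a rotation. Our polygons are
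centrally symmetric, and taking a midpoint replaces all three steps.

\item For the Hausdorff distance, \cite{BH01} proves a separation lemma in terms
of the denominators of the input and then adds four infinite lines. We need
neither the lemma nor the lines. Our segments are bounded, and the reduction
works for all real inputs.
\end{itemize}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:interval}
handles the problem on the line. Sections~\ref{sec:polygon}
and~\ref{sec:hausdorff} reduce that problem to polygon containment and to the
Hausdorff distance. Section~\ref{sec:concl} lists two open questions.

\section{\textsc{3sum}-Hard Problems}
\label{sec:prelim}

We use the notation and problem names of~\cite{GO95,BH01}.

\begin{definition}
Write $\red{\prob{pr1}}{f(n)}{\prob{pr2}}$ if \prob{pr1} can be solved on inputs
of size $n$ in $O(f(n))$ time plus $O(1)$ calls to \prob{pr2} on inputs of size
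$O(n)$. Call \prob{pr} \emph{\tsum-hard} if $\red{\tsum}{f(n)}{\prob{pr}}$ for
some $f(n)=o(n^2)$.
\end{definition}

\begin{problem}[\tsum]
For a set $S$ of $n$ integers, decide whether $a+b+c=0$ for some $a,b,c\in S$.
\end{problem}

\begin{problem}[\tsump]
For sets $A,B,C$ of $n$ integers each, decide whether $a+b=c$ for some
$(a,b,c)\in A\times B\times C$.
\end{problem}

The choice $(A,B,C)=(S,S,-S)$ shows that $\red{\tsum}{n}{\tsump}$, so we may
start from \tsump. As in~\cite{BH01}, we compute with real numbers, and the
reduction to convex polygons evaluates sines and cosines.
Remark~\ref{rem:rational}, on which nothing else depends, shows how to avoid
these functions.

\section{Interval Containment}
\label{sec:interval}

Intervals and segments are closed and bounded and, as in~\cite{BH01}, may be
single points. We identify a family of them with its union.

\begin{problem}[\scp, Segments Containing Points]
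For a set $P$ of $n$ reals and a family $Q$ of $m=O(n)$ disjoint intervals,
decide whether $P+u\subseteq Q$ for some $u\in\R$.
\end{problem}

\begin{theorem}
\label{thm:line}
$\red{\tsump}{n}{\scp}$.
\end{theorem}

\begin{proof}
Let $n\ge2$, and let $M$ be one more than the largest absolute value in
$A\cup B\cup C$. Add $3M$ to the elements of $A$ and $B$, add $6M$ to those of
$C$, and divide everything by $2M$. This preserves the solutions of $a+b=c$, and
now
\[
   A,B\subset(1,2), \qquad C=\{c_1,\dots,c_n\}\subset(2,4).
\]
Let $p_0=0$, $p_i=c_1+\dots+c_i$, and $s=p_n>4$. In linear time we form
\[
   P=\{p_0,\dots,p_n\}, \qquad Q=[-s,-3]\cup(-A)\cup B\cup[3,s];
\]
see Figure~\ref{fig:walk}.

Suppose that $a+b=c_i$. Translate $P$ so that $p_{i-1}$ goes to $-a$ and $p_i$
goes to $b$. Every other point is at least one more step away from the origin,
so its absolute value exceeds $1+2=3$. The translate has diameter $s$ and has
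points on both sides of $0$, so it lies in $[-s,s]$. Hence it lies in $Q$.

Conversely, suppose that $P+u\subseteq Q$. Both the positive and the negative
part of $Q$ have diameter less than $s$, and $0\notin Q$. So some step crosses
the origin: two consecutive points of $P+u$ are $-a<0<b$, with $a+b=c_i<4$. Both
$a$ and $b$ exceed $1$, since $Q$ misses $[-1,1]$, and so both are less than $3$.
Hence $a\in A$ and $b\in B$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.8cm]
  \draw[gray] (-8.2,0)--(8.2,0);
  \draw[line width=2.5pt] (-7.8,0)--(-3,0) (3,0)--(7.8,0);
  \foreach \x in {-1.8,-1.5,-1.2,1.1,1.6,1.9} \fill (\x,0) circle (1.8pt);
  \draw (0,-0.1)--(0,0.1);
  \draw[->] (-3.7,0.15) to[bend left=55] node[above]{$c_1$} (-1.55,0.15);
  \draw[->] (-1.45,0.15) to[bend left=55] node[above]{$c_2$} (1.55,0.15);
  \draw[->] (1.65,0.15) to[bend left=55] node[above]{$c_3$} (4.1,0.15);
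  \foreach \x/\t in {-7.8/-s,-3/-3,-1.5/-A,0/0,1.5/B,3/3,7.8/s}
     \node at (\x,-0.5) {$\t$};
\end{tikzpicture}
\caption{The step that crosses the origin must go from $-A$ to $B$.}
\label{fig:walk}
\end{figure}

Barequet and Har-Peled reach \scp\ by way of \ed, which asks whether two sets of
reals determine a common positive distance. We do not need this problem, but the
sets $P$ and $(-A)\cup B$ also give $\red{\tsump}{n}{\ed}$. Indeed, a distance in
the first set is some $c_i\in(2,4)$ or exceeds $4$, and a distance in the second
is some $a+b\in(2,4)$ or is less than $1$.

From now on $(P,Q)$ is an \emph{arbitrary} instance of \scp. We assume that
$n,m\ge2$, since otherwise the answer is found in linear time. After scaling we
also assume that
\begin{equation}
\label{eq:scale}
   P\cup Q\subseteq[-\tfrac12,\tfrac12].
\end{equation}

\section{Polygon Containment}
\label{sec:polygon}

In each of the next three problems the input is a pair of polygons $K,L$ with
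$O(n)$ edges. We write $o$ for the origin.

\begin{problem}[\pct]
For simple $K$ and $L$, decide whether some translation takes $K$ into $L$.
\end{problem}

\begin{problem}[\cpcr]
For convex $K$ and $L$, decide whether some rotation about $o$ takes $K$
into $L$.
\end{problem}

\begin{problem}[\cpctr]
For convex $K$ and $L$, decide whether some rotation followed by a translation
takes $K$ into $L$.
\end{problem}

For translations we use the combs of~\cite{BH01}. We only widen the teeth, so
that the polygons are not degenerate.

\begin{theorem}
\label{thm:comb}
$\red{\scp}{n\log n}{\pct}$.
\end{theorem}

\begin{proof}
Sort $P$ and $Q$, and take $\eps>0$ smaller than every gap in either set. Let
$X=P+[0,\eps]$ and $Y=Q+[0,\eps]$. The widened intervals stay disjoint, so
$[x,x+\eps]\subseteq Y$ exactly when $x\in Q$. Thus $X+u\subseteq Y$ exactly when
$P+u\subseteq Q$. Form the simple polygons
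\[
   K=(X\times[0,1])\cup(\operatorname{conv}X\times[-1,0]), \qquad
   L=(Y\times[0,1])\cup(\operatorname{conv}Y\times[-1,0]).
\]
They have the same vertical extent, so $K+(u,v)\subseteq L$ exactly when $v=0$
and $X+u\subseteq Y$.
\end{proof}

The next proof uses a standard fact of convex geometry: if one centrally
symmetric convex body fits in another, it also fits with the centers coinciding.
The fact is used, for example, in work on Rupert's problem~\cite{SY23}. We
include its short proof.

\begin{theorem}
\label{thm:convex}
Both of the following hold:
\begin{gather*}
   \red{\scp}{n\log n}{\cpcr},\\
   \red{\scp}{n\log n}{\cpctr}.
\end{gather*}
\end{theorem}

\begin{proof}
Map the line to the unit circle $\C$ by $f(x)=(\cos x,\sin x)$, and take two
antipodal copies of each set:
\[
   \widehat P=f(P)\cup(-f(P)), \qquad \widehat Q=f(Q)\cup(-f(Q)).
\]
Let $K=\operatorname{conv}\widehat P$. The set $\C\setminus\widehat Q$ consists of
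$2m$ open arcs. For each arc, the line through its endpoints bounds a closed
halfplane that contains all of $\C$ except that arc. Let $L$ be the intersection
of these halfplanes (Figure~\ref{fig:convex}). By construction,
\[
   K=-K, \qquad L=-L, \qquad L\cap\C=\widehat Q.
\]
The halfplanes pair up into $m\ge2$ strips, no two of them parallel, so $L$ is a
bounded convex polygon. Sorting $P$ and $Q$ lists the vertices of $K$ and the
edges of $L$ in order, in $O(n\log n)$ time.

Let $R_u$ be the rotation about $o$ by the angle $u$. Suppose that
$R_uK+t\subseteq L$. Negating both sides gives $R_uK-t\subseteq L$. Each
$z\in R_uK$ is the midpoint of $z+t$ and $z-t$, so $R_uK\subseteq L$. The two
problems therefore have the same answer on $(K,L)$.

Since $L$ is convex, $L\cap\C=\widehat Q$, and $f(x+\pi)=-f(x)$, we have
\[
   R_uK\subseteq L
   \iff R_u\widehat P\subseteq\widehat Q
   \iff P+u\subseteq Q+\pi\Z.
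\]
By~\eqref{eq:scale}, $P$ has diameter at most $1$, while the copies $Q+k\pi$,
$k\in\Z$, are at least $\pi-1>1$ apart. So the last condition says that $P+u$ lies
in a single copy. It holds for some $u$ exactly when $(P,Q)$ has a solution.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
  \fill[gray!25] (-45:1)--(3:1)--(40:1)--(135:1)--(183:1)--(220:1)--cycle;
  \draw[dotted] (0,0) circle (1);
  \draw (1.048,0)--(0.733,0.866)--(-0.733,0.866)--(-1.048,0)
        --(-0.733,-0.866)--(0.733,-0.866)--cycle;
  \foreach \a/\b in {-60/-30,-10/10,30/60,120/150,170/190,210/240}
     \draw[line width=1.6pt] (\a:1) arc (\a:\b:1);
  \fill (0,0) circle (0.015) node[below]{$o$};
  \node at (0.4,0.3) {$K$};
  \node at (0.92,0.82) {$L$};
\end{tikzpicture}
\caption{The polygon $L$ meets the circle exactly in $\widehat Q$ (bold). Angles
are exaggerated.}
\label{fig:convex}
\end{figure}

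\begin{remark}[Rational coordinates]
\label{rem:rational}
The two convex problems remain \tsum-hard if the reduction may use only rational
arithmetic, which is not claimed in~\cite{BH01}. Take the instance of
Theorem~\ref{thm:line} and multiply it by $2M$, so that $P$ and the endpoints of
$Q$ are integers. Let $Q^+=Q+[-\frac14,\frac14]$, choose an integer $N=O(nM)$ with
$N\ge4$ and $P\cup Q^+\subseteq[-N,N]$, and put $g(x)=N^2\arctan(x/N^2)$. On
$[-N,N]$ we have $|g(x)-x|\le\frac1{3N}<\frac18$.

If $P+u\subseteq Q$, then $g(P)+u\subseteq Q+[-\frac18,\frac18]\subseteq g(Q^+)$.
If $g(P)+u\subseteq g(Q^+)$, then every point of $P+u$ is at distance less than
$\frac12$ from $Q$, and rounding $u$ to a nearest integer solves $(P,Q)$. So we may
use the instance $(g(P),g(Q^+))$ instead. Scaled by $2/N^2$ it
satisfies~\eqref{eq:scale}, and the points that define $K$ and $L$ become
\[
   \pm f\bigl(2\arctan(x/N^2)\bigr)
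   =\pm\left(\frac{N^4-x^2}{N^4+x^2},\ \frac{2N^2x}{N^4+x^2}\right),
   \qquad x\in\tfrac14\Z\cap[-N,N].
\]
Hence all vertices have rational coordinates of $O(\log(nM))$ bits.
\end{remark}

\section{Hausdorff Distance between Segment Sets}
\label{sec:hausdorff}

\begin{definition}
For nonempty compact sets $A,B\subset\R^2$ and the Euclidean norm, the
\emph{one-sided} and \emph{two-sided Hausdorff distances} are
\[
   \delta'(A,B)=\max_{a\in A}\min_{b\in B}\|a-b\|, \qquad
   \delta(A,B)=\max\{\delta'(A,B),\delta'(B,A)\}.
\]
Their minima under translation are
\[
   d_H'(A,B)=\min_{t\in\R^2}\delta'(A+t,B), \qquad
   d_H(A,B)=\min_{t\in\R^2}\delta(A+t,B).
\]
\end{definition}

\begin{problem}[\osshdt\ and \shdt]
For two families $A,B$ of $n$ segments each, compute $d_H'(A,B)$ and $d_H(A,B)$,
respectively.
\end{problem}

\begin{theorem}
\label{thm:hausdorff}
Both of the following hold:
\begin{gather*}
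   \red{\scp}{n}{\shdt},\\
   \red{\scp}{n}{\osshdt}.
\end{gather*}
\end{theorem}

\begin{proof}
Take the vertical segments $A=P\times[-1,1]$ and the horizontal segments
$B=Q\times\{0\}$, repeating segments to make the two counts equal. We claim that
\[
   (P,Q)\text{ has a solution}
   \ \Rightarrow\ d_H(A,B)\le1
   \ \Rightarrow\ d_H'(A,B)\le1
   \ \Rightarrow\ (P,Q)\text{ has a solution}.
\]
The middle implication holds because $\delta'\le\delta$.

Suppose that $P+u\subseteq Q$. Then the midpoints of the segments of $A+(u,0)$
belong to both $A+(u,0)$ and $B$. Each point of $A+(u,0)$ is within distance $1$
of the midpoint of its own segment. Each point of $B$ is within distance $1$ of
every midpoint, by~\eqref{eq:scale}. Hence $d_H(A,B)\le1$.

Suppose that $\delta'(A+(u,v),B)\le1$, and let $p\in P$. One endpoint of the
translated segment of $p$ is at distance $1+|v|$ from the $x$-axis. No point of
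the axis other than $(p+u,0)$ can be within distance $1$ of this endpoint, so
$p+u\in Q$.
\end{proof}

Two earlier results are close to this one. Bringmann and Nusser~\cite{BN21} prove
\tsum-based hardness even for point sets, one of them of constant size. That
stronger statement goes through convolution \tsum, and it needs several gadgets
and estimates for the curvature of the disk. Angrick \emph{et al.}~\cite{ABGK26}
transfer lower bounds from the one-sided distance on the line to the two-sided
distance in the plane, for point sets in the $L_\infty$ norm.
Theorem~\ref{thm:hausdorff} uses the second dimension for the same purpose. Its
mechanism is Euclidean: a disk meets a tangent line in only one point.

\section{Conclusions}
\label{sec:concl}

Theorem~\ref{thm:line}, followed by Theorems~\ref{thm:comb}, \ref{thm:convex}
and~\ref{thm:hausdorff}, proves that the three polygon containment problems and
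both Hausdorff distance problems are \tsum-hard. As in~\cite{BH01}, the reductions
take $O(n\log n)$ time for polygons and $O(n)$ time for segments. We leave two
questions.
\begin{itemize}
\item Our convex polygons use only one of the three degrees of freedom of a rigid
motion. Can the other two give a higher conditional lower bound? K\"unnemann and
Nusser~\cite{KN22} raise a similar question.

\item Does the theorem of~\cite{BN21}, in which one set has constant size, have a
proof as short as that of Theorem~\ref{thm:hausdorff}?
\end{itemize}

\end{document}
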